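\documentclass[11pt, reqno]{amsart}
\usepackage[margin = 1in]{geometry}
\usepackage{amssymb, amsmath, amsthm, mathtools, enumitem, hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cH}{\mathcal H}
\newcommand{\II}{\mathrm{II}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Uniformly Positive Scalar Curvature and Self-Dual Forms]
{Uniformly Positive Scalar Curvature and Self-Dual Harmonic Forms}
\author{Claude}
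\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Shuli Chen: if a closed $4$-manifold has $b_2^+>1$ and a nonzero Seiberg--Witten invariant, then the interior of a compact domain in it with $b_2^+>0$ carries no complete metric of uniformly positive scalar curvature. The proof stays on the closed manifold. It combines one scalar elliptic equation, an inequality of LeBrun, and a dimension count. It needs neither $\mu$-bubbles nor gauge theory on manifolds with cylindrical ends.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

A Riemannian metric $g$ has uniformly positive scalar curvature (UPSC) if $\inf R_g>0$. The question of which open manifolds carry a complete UPSC metric goes back to Gromov--Lawson \cite{GL}. For orientable $3$-manifolds it was answered by Gromov \cite{Gromov} and Wang \cite{Wang}. In dimension $4$, Chodosh--M\'aximo--Mukherjee \cite{CMM} used $\mu$-bubbles to find obstructions that depend on the smooth structure, and Kumar and Zhang ruled out punctured spin manifolds with nonzero $\hat A$-genus (see \cite[Remark 1.4]{Chen}).

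The purpose of this paper is to give a simpler proof of the following obstruction, which is the main four-dimensional result of Chen \cite{Chen}.

\begin{theorem}[{\cite[Theorem 1.2]{Chen}}]\label{thm: main}
Let $M$ be a smooth, closed, connected, oriented $4$-manifold such that $b_2^+(M)>1$ and $\sw_M(\fs)\ne0$ for a $Spin^c$ structure $\fs$. If $X\subset M$ is a smooth, compact, connected submanifold of codimension zero and $b_2^+(X)>0$, then there is no complete UPSC metric on $\Int X$.
\end{theorem}

Here $\sw_M$ is the Seiberg--Witten invariant, and $b_2^+$ is the positive index of the intersection form. By Morgan--Szab\'o \cite{MS} and the blowup formula \cite[Theorem 4.6.7]{Nicolaescu}, homotopy K3 surfaces and their blowups satisfy the hypotheses on $M$. Taking $X$ to be the complement of a ball gives the following.

\begin{corollary}[{\cite[Corollaries 1.3 and 1.5]{Chen}}]
Let $N$ be a smooth homotopy K3 surface, oriented so that $b_2^+(N)=3$, and let $r\ge0$. The complement of a point in $N\#_r\overline{\CP}^2$ has no complete UPSC metric.
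\end{corollary}

The only earlier proof of Theorem \ref{thm: main} that we know of is Chen's. It starts from a theorem of Wang--Zhu \cite{WZ1}, which exhausts a complete UPSC manifold by domains carrying positive scalar curvature metrics of product form near the boundary. That theorem rests on the existence and regularity of $\mu$-bubbles, a calibration argument, and an extension theorem of Akutagawa--Botvinnik. Chen attaches a cylindrical end to one of the domains. A neck-stretching limit, inspired by Kato \cite{Kato}, produces a finite-energy monopole there, while the Weitzenb\"ock formula and cylindrical Hodge theory exclude one for a suitable perturbation.

We use neither the exhaustion theorem nor the cylindrical theory, and we take no limit of monopoles. We fix a metric $g$ on $M$ that agrees with the complete metric on a large compact set, and pass to the metric $g+df^2$ of a tall graph in $M\times\R$. An inequality of LeBrun \cite{LeBrun} shows that every self-dual harmonic form on the graph is controlled by its restriction to the bottom. These forms can therefore be cut off near the top, at the cost of a small failure to be closed. The top of the graph, on the other hand, supports a closed form of positive square. This gives $b_2^+(M)+1$ positive directions, one too many. Gauge theory enters only through LeBrun's inequality, whose short proof we include. The other inputs are textbook elliptic theory and Hodge theory on a closed manifold.

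\begin{remark}
The graph construction is adapted from earlier work. The regularized mean curvature equation, its gradient estimate, and the scalar curvature identity for its graph come from Schoen and Yau's study of Jang's equation \cite{SY}; see also Brendle--Wang \cite{BW}. The closest precedent is the second paper of Wang--Zhu \cite{WZ2}. There, graphs of prescribed weighted mean curvature replace $\mu$-bubbles in a construction of complete UPSC metrics, and a weighted version of the conformal change in Proposition \ref{prop: graph inequality} appears. Our function $h$ is of the type used in Gromov's $\mu$-bubble method \cite{Gromov} and in the shielding theorem of Lesourd--Unger--Yau \cite{LUY}. The contribution of this paper is to combine such graphs with LeBrun's inequality and the cutoff argument of Section \ref{subsec: proof}.
\end{remark}

Section \ref{sec: graph} constructs the graphs. Section \ref{sec: dim 4} recalls LeBrun's inequality, applies it to graphs, and proves Theorem \ref{thm: main}. The separate results of \cite{Chen} in dimensions $5$, $6$ and $7$ are not treated here.

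\section{Graph deformation}\label{sec: graph}

For a smooth function $f$ on a Riemannian manifold $(M,g)$, set
\[
W=\sqrt{1+|\nabla f|^2},\qquad Z=\frac{\nabla f}{W},\qquad
H_f=\diver Z=W^{-1}(g^{ij}-Z^iZ^j)\nabla_i\nabla_jf,
\]
and
\[
Q_f=R_g+H_f^2+2Z(H_f).
\]
Note that $|Z|<1$. Norms and derivatives without a subscript refer to $g$, and $\Delta=\diver\nabla$.

We identify $M$ with the graph of $f$ in $(M\times\R,\,g+dt^2)$. The induced metric is $\bar g=g+df^2$, and $dV_{\bar g}=W\,dV_g$. With respect to the unit normal $\nu=(Z,-W^{-1})$ the graph has mean curvature $H_f$. We write $\II$ for its second fundamental form and put $v=W^{-1}$. Then
\begin{align}
R_{\bar g}&=R_g-2\Ric_g(Z,Z)+H_f^2-|\II|_{\bar g}^2,\label{eq: Gauss}\\
-\frac{\Delta_{\bar g}v}{v}&=|\II|_{\bar g}^2+\Ric_g(Z,Z)+Z(H_f).\label{eq: Jacobi}
\end{align}
The first identity is the Gauss equation. For the second, recall that a variation with velocity $\phi\nu+Y$, with $Y$ tangent, changes the mean curvature at the rate
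\[
-\Delta_{\bar g}\phi-\bigl(|\II|_{\bar g}^2+\Ric(\nu,\nu)\bigr)\phi+Y(H_f).
\]
Vertical translation preserves the mean curvature, and for it $\phi=-v$ and $Y=vZ$.

The following proposition contains all the geometry that we need. It holds in every dimension.

\begin{proposition}\label{prop: graph}
Let $M$ be a closed manifold, let $U\subset M$ be an open set with a complete UPSC metric, and let $K\subset U$ be compact and nonempty. There are a metric $g$ on $M$ and a constant $C_0$ such that, for every $T\ge1$, some $f\in C^\infty(M)$ satisfies
\begin{enumerate}[label=\textup{(\roman*)},ref=\roman*]
\item\label{item: slope} $W\le C_0T$ on $M$;
\item\label{item: height} $f\ge T$ on $K$;
\item\label{item: curvature} $Q_f\ge1-C_0\mathbf 1_B$ on $M$, where $B=\{f\le0\}\cap\{W\le C_0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: The metric $g$ and a function $h$.}
Scale the complete metric $g_0$ on $U$ so that $R_{g_0}\ge7$. Take a cutoff function $\zeta\in C_c^\infty(U,[0,1])$ equal to $1$ on $K$ and a regular value $\zeta_0\in(0,1)$, and set
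\[
\rho=\frac{\zeta-\zeta_0}{1-\zeta_0},\qquad \Omega=\{\rho>0\}\Subset U.
\]
On $\Omega$ we have, with respect to $g_0$,
\[
H_{\log\rho}=\diver\frac{\nabla\rho}{\sqrt{\rho^2+|\nabla\rho|^2}}.
\]
The right side is smooth on all of $U$, because $0$ is a regular value of $\rho$. Hence $H_{\log\rho}\ge-\Lambda$ on $\Omega$ for some $\Lambda\ge0$.

By completeness, $\max\{0,\Lambda+4-\frac12\dist_{g_0}(\cdot,\Omega)\}$ has compact support in $U$. Smoothing it gives $\ell\in C_c^\infty(U)$ such that $\ell\ge0$ and $|d\ell|_{g_0}\le1$ everywhere, and $\ell\ge\Lambda+3$ on $\Omega$. Extend $\ell$ by zero to $M$, and fix a metric $g$ on $M$ that equals $g_0$ near $\supp\ell$. For $\varepsilon>0$ put
\[
s=\ell+\varepsilon,\qquad h=\frac2s-s,\qquad h_+=\max\{h,0\}.
\]
Then $h\le-\Lambda-2$ on $\Omega$. We claim that for small $\varepsilon$,
\begin{equation}\label{eq: potential}
R_g+h_+^2-2|\nabla h|\ge1\qquad\text{on }M.
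\end{equation}
We have $2|\nabla h|\le2+4s^{-2}$. Where $s\ge1$, this bound is at most $6$. Where $s\le1$, it equals $6+h^2-s^2$, and $h>0$. Thus $2|\nabla h|\le6+h_+^2$, which proves \eqref{eq: potential} on $\supp\ell$, where $R_g\ge7$. Outside $\supp\ell$, the function $h$ is the constant $2/\varepsilon-\varepsilon$. Since $g$ does not depend on $\varepsilon$, \eqref{eq: potential} holds there too once $\varepsilon$ is small. Fix such an $\varepsilon$, and let
\[
C_0=1+\max_M\bigl(|\Ric_g|+|\nabla h|+h^2\bigr).
\]

\emph{Step 2: The function $f$ and property \eqref{item: slope}.}
Given $T\ge1$, let
\[
p(t)=\frac tT+1-e^{-t}.
\]
This is an increasing diffeomorphism of $\R$ with $p(0)=0$. It satisfies $p'\ge1/T$ everywhere and $p'\ge1$ on $(-\infty,0]$. We solve
\begin{equation}\label{eq: PDE}
H_f=\lambda h+p(f)\qquad\text{on }M
\end{equation}
for $\lambda\in[0,1]$ by the method of continuity, starting from $f=0$ at $\lambda=0$. The linearized operator is elliptic with zeroth-order coefficient $-p'(f)<0$, so it is an isomorphism $C^{2,1/2}(M)\to C^{0,1/2}(M)$. By the implicit function theorem and elliptic regularity, the set of $\lambda$ for which a smooth solution exists is open.

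Let $f$ be a smooth solution. Evaluating \eqref{eq: PDE} at a maximum and at a minimum of $f$ gives $|p(f)|\le\max_M|h|$. Since $Z(f)=W-W^{-1}\ge W-1$, differentiating \eqref{eq: PDE} gives
\begin{equation}\label{eq: ZH}
Z(H_f)\ge-|\nabla h|+p'(f)(W-1).
\end{equation}
At a maximum point of $W$ we have $\Delta_{\bar g}v\ge0$, so \eqref{eq: Jacobi} and \eqref{eq: ZH} give $(W-1)/T\le|\Ric_g|+|\nabla h|$ there. Hence $W\le C_0T$ on $M$.

For fixed $T$, the solutions are thus bounded in $C^1$ independently of $\lambda$, and \eqref{eq: PDE} is uniformly elliptic along them. The interior H\"older estimate for the gradient \cite[Theorem 13.1]{GT} and the Schauder estimates then bound all derivatives. So the set of solvable $\lambda$ is also closed. From now on $f$ denotes a solution for $\lambda=1$. We have just seen that it satisfies \eqref{item: slope}.

\emph{Step 3: Property \eqref{item: height}.}
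The function $f-\log\rho$ tends to $+\infty$ at $\partial\Omega$, so it attains its minimum over $\Omega$ at a point $y\in\Omega$. There $\nabla f=\nabla\log\rho$ and $\nabla^2f\ge\nabla^2\log\rho$. Since $g=g_0$ on $\Omega$, we get $H_f(y)\ge H_{\log\rho}(y)\ge-\Lambda$. Therefore $p(f(y))=H_f(y)-h(y)\ge2$, which forces $f(y)\ge T$. As $\rho=1$ on $K$ and $\rho(y)\le1$, every $x\in K$ satisfies
\[
f(x)\ge f(y)-\log\rho(y)\ge T.
\]

\emph{Step 4: Property \eqref{item: curvature}.}
By \eqref{eq: potential} and \eqref{eq: ZH},
\[
Q_f\ge1+H_f^2-h_+^2+2p'(f)(W-1).
\]
Where $f\ge0$ we have $H_f\ge h$, hence $H_f^2\ge h_+^2$ and $Q_f\ge1$. Where $f\le0$ we have $p'(f)\ge1$, hence $Q_f\ge1-h^2+2(W-1)$. This is always at least $1-C_0$, and it is at least $1$ if $W>C_0$.
\end{proof}

\section{Dimension 4}\label{sec: dim 4}

Throughout this section $M$ and $\fs$ are as in Theorem \ref{thm: main}. For a metric $g$ on $M$, let $\cH_g^+$ be the space of closed $g$-self-dual $2$-forms. It depends only on the conformal class of $g$, and it has dimension $b_2^+(M)$. We write $\|\cdot\|_q$ for the $L^q$ norm defined by $g$.

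\subsection{Basics of Seiberg--Witten theory}

We refer to \cite{Nicolaescu} for background and use the normalizations of \cite{LeBrun}. Given a metric $g$ and a real self-dual $2$-form $\eta$, the Seiberg--Witten equations for a positive spinor $\Phi$ and a unitary connection $A$ on $\det\fs$ are
\begin{equation}\label{eq: SW}
D_A\Phi=0,\qquad -iF_A^+=\sigma(\Phi)-\eta.
\end{equation}
Here $\sigma(\Phi)$ is a real self-dual $2$-form, quadratic in $\Phi$, with $|\Phi|^2=\sqrt8\,|\sigma(\Phi)|$. For a solution, the Weitzenb\"ock formula gives
\begin{equation}\label{eq: Weitzenbock}
0=\int_M\Bigl(4|\nabla^A\Phi|^2+R_g|\Phi|^2+8\langle-iF_A^+,\sigma(\Phi)\rangle\Bigr)dV_g.
\end{equation}
We use the hypotheses $b_2^+(M)>1$ and $\sw_M(\fs)\ne0$ only through their standard consequence that \eqref{eq: SW} has a solution for every $g$ and every $\eta$.

\begin{lemma}[{LeBrun \cite[Theorem 3]{LeBrun}}]\label{lem: LeBrun}
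For every metric $g$ on $M$ and every $\omega\in\cH_g^+$,
\[
\int_MR_g|\omega|\,dV_g\le0.
\]
\end{lemma}

\begin{proof}
Replacing $\omega$ by $-\omega$ if necessary, assume that $c_1(\det\fs)\cdot[\omega]\le0$. For $t>0$, solve \eqref{eq: SW} with $\eta=t\omega$ and put $F=-iF_A^+$. Then $\sigma(\Phi)=F+t\omega$, and
\[
\int_M\langle F,\omega\rangle\,dV_g=-2\pi\,c_1(\det\fs)\cdot[\omega]\ge0.
\]
Hence \eqref{eq: Weitzenbock} gives
\begin{align*}
0&\ge\int_M\Bigl(\sqrt8\,R_g|F+t\omega|+8|F|^2\Bigr)dV_g\\
&\ge\int_M\Bigl(\sqrt8\,tR_g|\omega|-\sqrt8\,|R_g||F|+8|F|^2\Bigr)dV_g
\ge\int_M\Bigl(\sqrt8\,tR_g|\omega|-\tfrac14R_g^2\Bigr)dV_g.
\end{align*}
Divide by $t$ and let $t\to\infty$.
\end{proof}

\subsection{Self-dual forms on graphs}

We now apply Lemma \ref{lem: LeBrun} to a graph and express the result in terms of the metric on the base.

\begin{proposition}\label{prop: graph inequality}
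Let $g$ be a metric on $M$, let $f\in C^\infty(M)$, and let $\bar g=g+df^2$. For $\omega\in\cH_{\bar g}^+$, set $m=W|\omega|_{\bar g}$. Then
\begin{equation}\label{eq: pointwise}
|\omega|\le m,\qquad |df\wedge\omega|\le m,\qquad \omega\wedge\omega=\frac{m^2}{W}\,dV_g,
\end{equation}
and
\begin{equation}\label{eq: Qm}
\int_MQ_f\,m\,dV_g\le0.
\end{equation}
\end{proposition}

\begin{proof}
At a given point, choose a $g$-orthonormal coframe $e^0,\dots,e^3$ with $df=|df|e^0$. Then $We^0,e^1,e^2,e^3$ is $\bar g$-orthonormal. Write $\omega=We^0\wedge\omega_1+\omega_2$, where $\omega_1$ and $\omega_2$ involve only $e^1,e^2,e^3$. Then
\[
m^2=W^2\bigl(|\omega_1|^2+|\omega_2|^2\bigr),\qquad
|\omega|^2=W^2|\omega_1|^2+|\omega_2|^2,\qquad
|df\wedge\omega|=|df||\omega_2|.
\]
This gives the two inequalities in \eqref{eq: pointwise}. The identity holds because $\omega\wedge\omega=|\omega|_{\bar g}^2\,dV_{\bar g}$ by self-duality.

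Next let $u=v^{1/3}$ and $\tilde g=u^2\bar g$. Since the cube root is concave, $\Delta_{\bar g}u/u\le\frac13\Delta_{\bar g}v/v$. By the conformal change formula, \eqref{eq: Gauss} and \eqref{eq: Jacobi},
\[
u^2R_{\tilde g}=R_{\bar g}-6\frac{\Delta_{\bar g}u}{u}
\ge R_{\bar g}-2\frac{\Delta_{\bar g}v}{v}=Q_f+|\II|_{\bar g}^2\ge Q_f.
\]
Moreover $\omega\in\cH_{\tilde g}^+$ and $|\omega|_{\tilde g}\,dV_{\tilde g}=u^2m\,dV_g$. So \eqref{eq: Qm} follows from Lemma \ref{lem: LeBrun} for $\tilde g$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}\label{subsec: proof}

We need two consequences of the Hodge decomposition for a fixed metric.

\begin{lemma}\label{lem: Hodge}
For each metric $g$ on $M$ there is a constant $C$ such that the following hold for all smooth $2$-forms $\beta$.
\begin{enumerate}[label=\textup{(\alph*)},ref=\alph*]
\item\label{item: closed} If $d\beta=0$, then $\int_M\beta\wedge\beta\le C\|\beta\|_1^2$.
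\item\label{item: orthogonal} If $\beta$ is $L^2$-orthogonal to $\cH_g^+$, then $\int_M\beta\wedge\beta\le C\|\beta\|_2\|d\beta\|_{4/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\beta=\gamma+da+*db$, where $\gamma$ is harmonic and $a,b$ are coexact $1$-forms. By Stokes' theorem, the forms $\gamma\wedge da$, $\gamma\wedge*db$, $da\wedge da$ and $*db\wedge*db=db\wedge db$ all have integral zero. Hence
\[
\int_M\beta\wedge\beta=\int_M\gamma\wedge\gamma+2\int_Mda\wedge\beta
=\int_M\gamma\wedge\gamma+2\int_Ma\wedge d\beta.
\]
In case \eqref{item: closed} the last term vanishes, and expanding $\gamma$ in an orthonormal basis of the harmonic $2$-forms gives $\|\gamma\|_2\le C\|\beta\|_1$. In case \eqref{item: orthogonal} the form $\gamma$ is anti-self-dual, so $\int_M\gamma\wedge\gamma\le0$. The Sobolev embedding $H^1\subset L^4$ and the elliptic estimate for coexact forms give $\|a\|_4\le C\|da\|_2\le C\|\beta\|_2$. H\"older's inequality finishes the proof.
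\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Assume that $U=\Int X$ has a complete UPSC metric. Since $b_2^+(X)>0$, Poincar\'e duality provides a closed $2$-form $\alpha$ with compact support $K\subset U$ and $\int_M\alpha\wedge\alpha=1$. Fix $g$ and $C_0$ as in Proposition \ref{prop: graph}. For $T\ge1$, let $f$ and $B$ be given by that proposition, and let $\bar g=g+df^2$. Below, $C$ denotes constants that may depend on $g$, $C_0$ and $\alpha$, but not on $T$.

Choose a smooth function $\psi\colon\R\to[0,1]$ with $\psi=1$ on $(-\infty,0]$, $\psi=0$ on $[1,\infty)$, and $|\psi'|\le2$. Set $\chi=\psi(f/T)$. Then $\chi=1$ on $B$, and $\chi=0$ on $K$ by property \eqref{item: height}.

Since $\dim(\cH_{\bar g}^+\oplus\R)=b_2^+(M)+1>\dim\cH_g^+$, there is a nonzero pair $(\omega,c)\in\cH_{\bar g}^+\oplus\R$ such that
\[
\beta=\chi\omega+c\alpha
\]
is orthogonal to $\cH_g^+$ in $L^2(M,g)$. Let $m=W|\omega|_{\bar g}$. As $\chi\alpha=0$, \eqref{eq: pointwise} gives
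\begin{equation}\label{eq: square}
\int_M\beta\wedge\beta=\int_M\chi^2\frac{m^2}{W}\,dV_g+c^2\ge\int_B\frac{m^2}{W}\,dV_g+c^2.
\end{equation}
By \eqref{eq: Qm}, property \eqref{item: curvature}, the Cauchy--Schwarz inequality, and the bound $W\le C_0$ on $B$,
\begin{equation}\label{eq: L1}
\|m\|_1\le C_0\int_Bm\,dV_g\le C\Bigl(\int_B\frac{m^2}{W}\,dV_g\Bigr)^{1/2}.
\end{equation}
Since $(\omega,c)\ne0$, \eqref{eq: square} and \eqref{eq: L1} show that $\int_M\beta\wedge\beta>0$. Rescale $(\omega,c)$ so that $\int_M\beta\wedge\beta=1$. The same two inequalities then give
\[
|c|\le1,\qquad \|m\|_1\le C.
\]

The form $\omega$ is closed, so property \eqref{item: slope}, \eqref{eq: pointwise} and Lemma \ref{lem: Hodge}\eqref{item: closed} yield
\[
\|m\|_2^2\le C_0T\int_M\omega\wedge\omega\le CT\|\omega\|_1^2\le CT\|m\|_1^2\le CT.
\]
By H\"older's inequality, $\|m\|_{4/3}\le\|m\|_1^{1/2}\|m\|_2^{1/2}\le CT^{1/4}$. Now $d\beta=T^{-1}\psi'(f/T)\,df\wedge\omega$, so \eqref{eq: pointwise} gives
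\[
\|\beta\|_2\le\|m\|_2+\|\alpha\|_2\le CT^{1/2},\qquad
\|d\beta\|_{4/3}\le\frac2T\|m\|_{4/3}\le CT^{-3/4}.
\]
Finally, Lemma \ref{lem: Hodge}\eqref{item: orthogonal} implies
\[
1=\int_M\beta\wedge\beta\le C\|\beta\|_2\|d\beta\|_{4/3}\le CT^{-1/4},
\]
which is false for large $T$.
\end{proof}

\begin{remark}
The boundary of $X$ played no role. The same proof applies to every open set $U\subset M$ that contains the support of a closed $2$-form $\alpha$ on $M$ with $\int_M\alpha\wedge\alpha>0$.
\end{remark}

\end{document}
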